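\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sh}{\mathsf{T}}
\newcommand{\est}[1]{\widehat{#1}}
\newcommand{\urel}{u_{\mathrm{rel}}}
\DeclareMathOperator{\re}{Re}

\title{Exact recovery and optimal noise amplification\\ in multi-kernel super-resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $L$ spike trains with $K$ spikes each are blurred by Gaussians of scales $\mu_1<\dots<\mu_L$, and that we observe Fourier samples of the sum. The guarantee of Chr\'etien and Tyagi for this problem is approximate even without noise. With noise, their error bound is a fractional power of the noise level, and it deteriorates from each group to the next. We show that $2KL$ samples suffice for exact recovery, with no separation or amplitude assumption, and that fewer do not. For $\Delta$-separated groups we obtain an error linear in the noise from $O(L/\Delta)$ samples. We then determine the best constant in such a linear bound. If the scales are at most $\mu$, their squares are $\rho^2$-separated, and the bandwidth is $M\ge CL/\Delta$, then the worst-case noise amplification $\kappa$ satisfies
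\[
\log(2+\kappa)\asymp\Big(\frac{L\mu}{\Delta}\Big)^2+L\log\Big(2+\frac{\mu^2}{L\rho^2}+\frac1{M^2\rho^2}\Big)
\]
with absolute constants. The upper bound does not depend on $K$, allows spikes of different groups to coincide, and holds even if the scales are unknown. For known scales and small noise, a polynomial time algorithm attains it.
\end{abstract}

\noindent{\bf Key words:} super-resolution, kernel unmixing, Prony's method, heat equation, sign changes, minimax error.

\section{Introduction}
\subsection{Background on super-resolution}
In super-resolution one recovers a spike train $\sum_{j=1}^K u_j\delta(t-t_j)$ on $[0,1)$ from a few of its Fourier coefficients. With a single known point spread function the basic picture is well understood. Prony's method recovers $K$ spikes exactly from $2K$ consecutive noiseless coefficients \cite{PT}. If the spikes are $\Delta$-separated, then $O(1/\Delta)$ coefficients suffice for total variation minimization \cite{CFG} and for Moitra's Modified Matrix Pencil (MMP) method \cite{Moitra}, whose error is linear in the noise.

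\subsection{Several kernels}
In spectroscopy, spike sorting and DNA sequencing, sources of different kinds are blurred by different amounts. Chr\'etien and Tyagi \cite{CT} modelled this by a sum of $L$ spike trains, each convolved with its own Gaussian. Their algorithm, KrUMMP, samples the Fourier transform far enough out that the narrowest kernel dominates. It estimates that group by MMP, subtracts it, and moves on to the next group.

Their main results \cite[Theorems 1, 2, 5 and 6]{CT} use $O(\sum_l1/\Delta_l)$ samples, where $\Delta_l$ is the separation within group $l$. To reach accuracy $\varepsilon_{l+1}$ for group $l+1$, they need group $l$ to an accuracy $\varepsilon_l$ which is a power of $\varepsilon_{l+1}$ with exponent greater than one. For $l<L$, the noise at stage $l$ must in turn be bounded by such a power of $\varepsilon_l$, and the sampled frequencies tend to infinity as $\varepsilon_l\to0$. We remove these losses and determine how ill-conditioned the problem really is.

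\subsection{Problem formulation}
Let $y(t)=\sum_{l=1}^L\sum_j u_{l,j}\exp(-(t-t_{l,j})^2/2\mu_l^2)$, where $t_{l,j}\in[0,1)$, $u_{l,j}\in\mathbb C$ and $0<\mu_1<\dots<\mu_L$. Put $a_l=2\pi^2\mu_l^2$, and call $c_{l,j}=\sqrt{2\pi}\,\mu_lu_{l,j}$ the \emph{mass} of a source. The Fourier transform of $y$ is
\begin{equation}\label{eq:model}
f(s)=\sum_{l=1}^Le^{-a_ls^2}p_l(s),\qquad p_l(s)=\sum_jc_{l,j}e^{\iota2\pi st_{l,j}}.
\end{equation}
As in \cite{CT}, we observe $\widetilde f(s)=f(s)+w(s)$ at integer frequencies. The noise is arbitrary subject to $|w(s)|\le\eta$. Locations are compared in the wrap around distance $d_w$ on $\R/\Z$.

For $0<\Delta\le1/2$ and $0<L\rho^2\le\mu^2$, let $\cS=\cS(L,\Delta,\mu,\rho)$ be the class of signals \eqref{eq:model} with at most $L$ groups such that
\[
\mu_l\le\mu,\qquad\mu_{l+1}^2-\mu_l^2\ge\rho^2,\qquad d_w(t_{l,i},t_{l,j})\ge\Delta\quad(i\ne j).
\]
The scales and the numbers of sources may vary over $\cS$. The masses are unrestricted, and may be zero. The condition $L\rho^2\le\mu^2$ is only a normalization, since $L$ groups already force $(L-1)\rho^2<\mu^2$.

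\subsection{Main ideas: repeated deflation and hidden perturbations}
Our algorithm keeps the tail sampling and the deflation of \cite{CT}. The change is that we subtract the current estimates of \emph{all} the other groups, and repeat on the same samples. One subtraction can amplify an error greatly. Nevertheless, there is a weighted norm in which a full round halves the error, so the frequencies need not depend on the target accuracy.

The optimal constant needs a different argument. We view the difference of two signals as a solution of the heat equation driven by point sources. Each source creates at most two sign changes, a fact used for Gaussian mixtures in \cite{KMV,MV}. Where the solution is large, we can add a small perturbation without changing any sign, and we can design the perturbation to oscillate many times later on. The solution must then stay large enough to mask these oscillations. We apply this on dyadic time scales, with a weight that makes all but a few nearby sources negligible at each scale. This is why the bound does not depend on $K$.

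\subsection{Main results}
We first state the results informally. The full versions of the first two are Theorems \ref{thm:exact} and \ref{thm:noisy}. Both assume that the scales are known.

\begin{theorem}[Noiseless case]\label{thm:i1}
There are $2KL$ explicit integer frequencies whose samples determine every signal with at most $K$ sources per group. An iteration on these samples converges to the signal, with error $O(2^{-k})$ after $k$ rounds. No set of $2KL-1$ frequencies determines all such signals.
\end{theorem}

\begin{theorem}[Noisy case]\label{thm:i2}
If group $l$ is $\Delta_l$-separated, then $O(\sum_l1/\Delta_l)$ samples, at frequencies independent of $\eta$, suffice to estimate all locations and amplitudes in polynomial time with error $O(\eta)$.
\end{theorem}

Our main result identifies the constant in $O(\eta)$. For a bandwidth $M\le\infty$, define
\begin{equation}\label{eq:B}
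\cB=\Big(\frac{L\mu}\Delta\Big)^2+L\log\Theta,\qquad\Theta=2+\frac{\mu^2}{L\rho^2}+\frac1{M^2\rho^2}.
\end{equation}

\begin{theorem}[Optimal noise amplification]\label{thm:i3}
There is an absolute constant $C$ with the following properties. Suppose that the frequencies $|s|\le M$ are observed, where $M\ge CL/\Delta$.
\begin{enumerate}
\item[(i)] Let $f\in\cS$, and let $\est f\in\cS$ be any signal that fits the data within $\eta$. The sources of $f$ and $\est f$ can be matched so that each pair satisfies
\[
|\est c-c|+|c|\Big(\frac{d_w(\est t,t)}\rho+\frac{|\est\tau-\tau|}{\rho^2}\Big)\le e^{C\cB}\eta,
\]
where $c,t,\tau$ denote mass, location and squared scale. Each unmatched source has mass at most $e^{C\cB}\eta$ in modulus.
\item[(ii)] For all small $\eta$, every estimator makes a location error of at least $C^{-1}\rho\,e^{\cB/C}\eta$ on some signal in $\cS$ with unit masses, even if it is given the scales and the masses.
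\item[(iii)] If the scales are known and $\eta$ is small, the bound in (i) is attained in polynomial time from these samples together with those of Theorem \ref{thm:i2}.
\end{enumerate}
\end{theorem}

The three parts are Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:onestep}. The condition on $M$ is necessary up to the constant. Indeed, if $2M+1<L\lfloor1/\Delta\rfloor$, then counting dimensions gives a nonzero signal in $\cS$ whose samples all vanish.

\section{Notation and Preliminaries}
\paragraph{Notation.} We write $\iota=\sqrt{-1}$. The letter $C$ denotes absolute constants that may change from line to line, and $\lesssim$, $\asymp$ hide absolute constants. The Lebesgue measure of a set $E$ is $|E|$. Running times refer to exact arithmetic, with elementary functions, eigenvalues and polynomial roots as primitives.

\subsection{Extrapolation by Prony's method and by MMP}
\begin{definition}
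Let $\mathcal P$ be a shift invariant class of sequences on $\Z$, and let $S\ge2m$. An \emph{$(m,S,\Gamma)$-extrapolator} for $\mathcal P$ maps each $v\in\mathbb C^{2m}$ to a sequence $\est p$ such that
\[
\max_{|s|\le S}|\est p(s)-p(s)|\le\Gamma\max_{0\le s<2m}|v(s)-p(s)|\qquad\text{for every }p\in\mathcal P.
\]
\end{definition}
After a shift, an extrapolator turns data on any $2m$ consecutive integers of $[0,S]$ into an estimate on all of $[0,S]$. Our first example is a variant of Prony's method, analyzed in Appendix \ref{app:prony}.

\begin{lemma}\label{lem:prony}
The class of all sums $\sum_{j=1}^Kc_je^{\iota2\pi st_j}$, with $c_j\in\mathbb C$ and $t_j\in\R$, has a $(K,S,S^{CK})$-extrapolator that runs in time polynomial in $S$.
\end{lemma}

The second example uses Moitra's theorem \cite{Moitra}. We quote the version \cite[Theorem 3]{CT} for $m=\lceil4/\Delta\rceil+1$, after inserting the bounds $m-1\pm1/\Delta$ on the squared singular values of the Vandermonde matrix \cite[Theorem 1.1]{Moitra}.

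\begin{theorem}[\cite{Moitra,CT}]\label{thm:mmp}
Let $p(s)=\sum_{j=1}^Kc_je^{\iota2\pi st_j}$ have $\Delta$-separated locations and $0<c_{\min}\le|c_j|\le c_{\max}$. Put $\urel=c_{\max}/c_{\min}$ and $m=\lceil4/\Delta\rceil+1$. Suppose that $p$ is known within $\epsilon$ at $2m$ consecutive integers of $[0,S]$. There is an absolute constant $C_*$ such that, if $\delta:=C_*\sqrt K\,\urel\,\epsilon/c_{\min}\le\Delta/4$, then the output of MMP satisfies, after relabelling,
\[
d_w(\est t_j,t_j)\le\delta,\qquad|\est c_j-c_j|\le CKSc_{\max}\delta.
\]
\end{theorem}

\begin{lemma}\label{lem:mmp}
The class of sums in Theorem \ref{thm:mmp} has an $(m,S,CK^{5/2}\urel^2S)$-extrapolator.
\end{lemma}
\begin{proof}
Run MMP, project each $\est c_j$ onto the disc of radius $c_{\max}$, and return the resulting exponential sum. Return $0$ if MMP is undefined. If $\delta\le\Delta/4$, the error on $[-S,S]$ is at most $CK^2Sc_{\max}\delta$. Otherwise it is at most $2Kc_{\max}\le8KSc_{\max}\delta$, since $1/\Delta\le S$. Finally, $c_{\max}\delta=C_*\sqrt K\urel^2\epsilon$.
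\end{proof}

\subsection{The heat kernel and sign changes}
Let $H(x,h)=(2\pi h)^{-1/2}e^{-x^2/2h}$ for $h>0$, and $H(x,h)=0$ for $h\le0$. This is the fundamental solution of $\partial_h-\frac12\partial_x^2$, and it is smooth away from the origin. We write $H_h=H(\cdot,h)$.

For a real function $\phi$ on $\R$, let $Z(\phi)$ be its number of sign changes. That is, $Z(\phi)$ is the supremum of those $k$ for which $\phi$ takes nonzero values of alternating sign at some $k+1$ increasing points, with $Z(0)=0$. The Gaussian is variation diminishing \cite[Chapter 5]{Karlin}: if $\phi$ is bounded and integrable and $h>0$, then $Z(H_h\star\phi)\le Z(\phi)$. It follows that, for real $c_i$,
\begin{equation}\label{eq:signs}
Z\Big(H_h\star\Big(\phi+\sum_{i=1}^kc_i\delta_{t_i}\Big)\Big)\le Z(\phi)+2k.
\end{equation}
To see this, replace each nonzero point mass by a narrow box of the same mass whose height exceeds $\sup|\phi|$ in modulus. Each box adds at most two sign changes, and an upper bound on $Z$ is preserved under pointwise limits.

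\section{Unmixing by repeated deflation: Noiseless case}
Suppose that, for each $l$, we have an $(m_l,S,\Gamma)$-extrapolator for a class containing $p_l$, where $\Gamma\ge1$. Put $\theta=\log(5\Gamma)$. We sample on the blocks $I_l=\{s_l,\dots,\bar s_l\}$ given by
\begin{equation}\label{eq:blocks}
s_L=0,\qquad\bar s_l=s_l+2m_l-1,\qquad s_l=\bigg\lceil\Big(\bar s_{l+1}^2+\frac{2\theta}{a_{l+1}-a_l}\Big)^{1/2}\bigg\rceil\quad(l<L).
\end{equation}
For nonnegative numbers, $\sqrt{(x+y)^2+z^2}\le x+\sqrt{y^2+z^2}$. Downward induction on $l$ therefore gives
\begin{equation}\label{eq:S}
\bar s_l\le2\sum_{q\ge l}m_q+\sqrt\theta\,\Lambda_l,\qquad\Lambda_l^2:=\sum_{q=l}^{L-1}\frac1{\mu_{q+1}^2-\mu_q^2}.
\end{equation}
We take $S$ to be the least integer with $S\ge2\sum_lm_l+\sqrt\theta\Lambda_1$, so that all blocks lie in $[0,S]$. Such an integer exists because $\theta$ grows logarithmically with $S$ in Lemmas \ref{lem:prony} and \ref{lem:mmp}.

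\begin{algorithm}[ht]
\caption{Repeated deflation}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} the scales, and $\widetilde f$ on $I_1\cup\dots\cup I_L$.
\State \textbf{Initialize:} $\est p_l^{\,(0)}=0$ for $l=1,\dots,L$.
\For{$k=1,2,\dots$}
\For{$l=1,\dots,L$}
\State Set $v_l^{(k)}(s)=e^{a_ls^2}\big(\widetilde f(s)-\sum_{q\ne l}e^{-a_qs^2}\est p_q^{\,(k-1)}(s)\big)$ for $s\in I_l$.
\State Extrapolate $v_l^{(k)}$ to obtain $\est p_l^{\,(k)}$ on $[0,S]$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg} is a nonlinear block Jacobi iteration. With $a_0=0$, define
\begin{equation}\label{eq:omega}
\log\omega_l=(l-1)\theta+\sum_{q=1}^l(a_q-a_{q-1})\bar s_q^2,\qquad P=\max_l\sum_j|c_{l,j}|.
\end{equation}

\begin{proposition}\label{prop:contract}
For all $l$ and all $k\ge1$, we have $\max_{I_l}|v_l^{(k)}-p_l|\le\omega_l(2\eta+2^{-k}P)$.
\end{proposition}
\begin{proof}
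Let $\phi_l(s)=\omega_le^{-a_ls^2}$. Then
\[
\log\frac{\phi_{q+1}(s)}{\phi_q(s)}=\theta+(a_{q+1}-a_q)(\bar s_{q+1}^2-s^2).
\]
This is at least $\theta$ for $0\le s\le\bar s_{q+1}$, and at most $-\theta$ for $s\ge s_q$. Hence on $I_l$ we have $\phi_q\le e^{-\theta|q-l|}\phi_l$ and $\phi_l\ge\phi_1\ge1$. In particular,
\[
\sum_{q\ne l}\frac{\phi_q}{\phi_l}\le\frac2{5\Gamma-1}\le\frac1{2\Gamma}\qquad\text{on }I_l.
\]
Put $E_k=\max_l\omega_l^{-1}\max_{[0,S]}|\est p_l^{\,(k)}-p_l|$, so that $E_0\le P$. On $I_l$,
\begin{equation}\label{eq:round}
|v_l^{(k)}-p_l|\le\frac{\omega_l}{\phi_l}\Big(\eta+E_{k-1}\sum_{q\ne l}\phi_q\Big)\le\omega_l\Big(\eta+\frac{E_{k-1}}{2\Gamma}\Big).
\end{equation}
Thus $E_k\le\Gamma\eta+E_{k-1}/2$, and so $E_k\le2\Gamma\eta+2^{-k}P$ for all $k\ge0$. Substituting in \eqref{eq:round} gives the claim.
\end{proof}

\begin{theorem}\label{thm:exact}
Fix $K$ and the scales, and let $\eta=0$. Take $m_l=K$ and the extrapolator of Lemma \ref{lem:prony}.
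\begin{enumerate}
\item[(a)] The $2KL$ samples on the blocks \eqref{eq:blocks} determine every signal with at most $K$ sources per group, and $\max_{I_l}|v_l^{(k)}-p_l|\le2^{-k}\omega_lP$.
\item[(b)] For any set of fewer than $2KL$ real frequencies, there are two distinct such signals with the same samples.
\end{enumerate}
\end{theorem}

\paragraph{Interpreting Theorem \ref{thm:exact}.}
The frequencies depend only on $K$ and the scales. They are bounded by $S\lesssim KL+\Lambda_1(K\log(2KL+\Lambda_1))^{1/2}$. Given the number of nonzero sources in group $l$, Prony's method is locally Lipschitz at $p_l$, since its linear systems are nonsingular and its roots are simple. Applied to $v_l^{(k)}$, it therefore returns the parameters with error $O(2^{-k})$, where the constant depends on the signal.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The bound in (a) is Proposition \ref{prop:contract}. The iterates depend only on the samples, so the samples determine $p_l$ on $I_l$. By the Vandermonde determinant, $2K$ consecutive values determine a sum of at most $K$ exponentials.

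For (b), fix $2K$ distinct locations in each group. The samples are linear in the $2KL$ masses, so they all vanish for some nonzero vector of masses. Split each group into two halves. This writes the resulting signal as the difference of two distinct signals with at most $K$ sources per group.
\end{proof}

\section{Unmixing by repeated deflation: Noisy case}
We now take the setting of \cite[Theorem 6]{CT}. Group $l$ has $K$ sources and is $\Delta_l$-separated, and $0<u_{\min}\le|u_{l,j}|\le u_{\max}$. These parameters and the scales are known. We put $\urel=u_{\max}/u_{\min}$.

\begin{theorem}\label{thm:noisy}
Take $m_l=\lceil4/\Delta_l\rceil+1$ and the extrapolators of Lemma \ref{lem:mmp}. Run $k\ge\max\{1,\log_2(P/\eta)\}$ rounds of Algorithm \ref{alg}, and apply MMP to each $v_l^{(k)}$. If
\[
\delta_l:=\frac{3C_*\sqrt K\,\urel\,\omega_l}{\sqrt{2\pi}\,\mu_lu_{\min}}\;\eta\le\frac{\Delta_l}4,
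\]
then, after relabelling, $d_w(\est t_{l,j},t_{l,j})\le\delta_l$ and $|\est u_{l,j}-u_{l,j}|\le CKSu_{\max}\delta_l$ for $j=1,\dots,K$.
\end{theorem}

\paragraph{Order wise dependencies.}
The number of samples is $O(\sum_l1/\Delta_l)$, and $\theta\asymp\log(K\urel S)$. None of $S$, $\theta$ and $\omega_l$ depends on $\eta$, so all errors are linear in $\eta$. For signals in $\cS$ with $\Delta_l=\Delta$, formulas \eqref{eq:S} and \eqref{eq:omega} give
\[
\log\omega_L\lesssim(L\mu/\Delta)^2+L\theta\mu^2/\rho^2.
\]
When $\rho^2\ge\theta\Delta^2/L$, this is $O(\cB)$, the optimal order. For closer scales it can be much larger than $\cB$.

\begin{proof}[Proof of Theorem \ref{thm:noisy}]
By Proposition \ref{prop:contract}, $v_l^{(k)}$ is within $3\omega_l\eta$ of $p_l$ on $I_l$. Apply Theorem \ref{thm:mmp} with $c_{\min}=\sqrt{2\pi}\mu_lu_{\min}$ and $c_{\max}=\sqrt{2\pi}\mu_lu_{\max}$.
\end{proof}

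\section{The optimal noise amplification}
\begin{theorem}\label{thm:upper}
Let $CL/\Delta\le M<\infty$. There is $r\in(0,\rho]$, depending only on $L,\Delta,\mu,\rho,M$, for which the following holds. Let $f,f'\in\cS$ satisfy $|f(s)-f'(s)|\le\eta$ for all integers $|s|\le M$. Describe each source by its mass, location and squared scale. Call a source $(c,t,\tau)$ of $f$ and a source $(c',t',\tau')$ of $f'$ \emph{partners} if $d_w(t,t')\le r$ and $|\tau-\tau'|\le r^2$. Then each source has at most one partner, partners satisfy
\[
|c-c'|+|c|\Big(\frac{d_w(t,t')}\rho+\frac{|\tau-\tau'|}{\rho^2}\Big)\le e^{C\cB}\eta,
\]
and a source without a partner has mass at most $e^{C\cB}\eta$ in modulus.
\end{theorem}

\paragraph{Interpreting Theorem \ref{thm:upper}.}
\begin{itemize}
\item[(a)] There is no smallness condition on $\eta$ and no condition on the masses. The case $M=\infty$ follows by using a finite $M\ge\max\{CL/\Delta,1/\rho\}$.
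\item[(b)] As two scales approach each other, the amplification grows only like $\rho^{-O(L)}$. The bound obtained from tail sampling grows exponentially in $\rho^{-2}$.
\item[(c)] If the squared scales are equally spaced in $(0,\mu^2]$, $\mu\le\Delta/\sqrt L$ and $M\ge C\sqrt L/\mu$, then the amplification is $e^{O(L)}$, however many spikes there are.
\end{itemize}

We prove the theorem by treating first one time scale, then all time scales, and finally the restriction to finitely many frequencies.

\subsection{One time scale}
Below, a source with squared scale $\tau$ is released at time $\tau$, and heat flows as the time $\sigma$ \emph{decreases}. We need an interpolation result, which is proved in Appendix \ref{app:aux}.

\begin{lemma}\label{lem:interp}
Let $n\ge1$ be an integer, and put $R=\sqrt n$, $m=2n+2$ and $d=R/m$. Let $x_k=x_0+kd\in[-R,R]$ and $\epsilon_k\in\{\pm1\}$ for $0\le k<2m$. Let $E\subset[-R,R]$ have measure at least $\beta R$, where $0<\beta\le1$. Then there is a real measurable function $z$, vanishing outside $E$, with
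\[
(H_1\star z)(x_k)=\epsilon_k\quad\text{for all }k,\qquad\sup|z|<e^{C_1n}.
\]
Here $C_1>0$ depends only on $\beta$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $V(x,\sigma)=\sum_{i=1}^nc_iH(x-t_i,\tau_i-\sigma)$ with arbitrary real $c_i,t_i,\tau_i$. Let $h>0$ and $R=\sqrt{nh}$. Suppose that $|V(\cdot,\sigma)|\ge\vartheta>0$ on a set $E\subset[-R,R]$ of measure at least $\beta R$. Then $|V(\cdot,\sigma-h)|\ge e^{-C_1n}\vartheta$ on a subset of $[-R,R]$ of measure at least $R$.
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. Put $\vartheta'=e^{-C_1n}\vartheta$, and suppose that
\[
F=\{x\in[-R,R]:|V(x,\sigma-1)|<\vartheta'\}
\]
has measure greater than $R=md$. By averaging over $x_0\in[-R,-R+d)$, we can choose $x_0$ so that at least $m$ of the $2m$ points $x_k$ lie in $F$. Choose signs $\epsilon_k$ that alternate along these points, and take $z$ from Lemma \ref{lem:interp}. The function
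\[
U=V(\cdot,\sigma-1)+\vartheta'H_1\star z
\]
has sign $\epsilon_k$ at each $x_k\in F$. Hence $Z(U)\ge m-1=2n+1$.

On the other hand, let $n'$ be the number of indices with $\tau_i>\sigma$. Applying \eqref{eq:signs} at successive release times gives $Z(V(\cdot,\sigma))\le2n'$. Since $|\vartheta'z|<\vartheta$ and $z$ vanishes outside $E$, the function $V(\cdot,\sigma)+\vartheta'z$ has the same sign as $V(\cdot,\sigma)$ at every point. We obtain $U$ from it by continuing the heat flow and releasing at most $n-n'$ further sources. By \eqref{eq:signs} again, $Z(U)\le2n$. This is a contradiction.
\end{proof}

\subsection{All time scales}
Fix $f,f'\in\cS$. Let $T\ge\mu^2$ and $B$ satisfy
\begin{equation}\label{eq:budget}
B\ge C_0\Big(L\log\Big(2+\frac T{L\rho^2}\Big)+\frac{L^2T}{\Delta^2}\Big),
\end{equation}
where $C_0\ge1$ is a large absolute constant. In particular, $B\ge L$. Put
\[
r=\tfrac1{10}\min\{\rho,\ \Delta/\sqrt{LB}\}.
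\]
We extend both signals periodically and regard their sources as points $(t,\tau)\in\R^2$. We give the plane the metric $\max\{|t-t'|,|\tau-\tau'|^{1/2}\}$. Distinct sources of one signal are at distance at least $10r$, so each source has at most one partner.

The sources therefore split into \emph{clusters} $\alpha$, each of which is a pair of partners or a singleton. The \emph{anchor} $(t_\alpha,\tau_\alpha)$ of a pair is its source from $f'$, and a singleton is its own anchor. The \emph{size} $b_\alpha$ of a singleton is the modulus of its mass. The size of a pair is
\[
b_\alpha=|c-c'|+|c|\big(|t-t'|/r+|\tau-\tau'|/r^2\big).
\]
Let $b=\max_\alpha b_\alpha$, and define
\[
W(x,\sigma)=\sum_{\text{sources of }f}cH(x-t,\tau-\sigma)-\sum_{\text{sources of }f'}c'H(x-t',\tau'-\sigma)=\sum_\alpha W_\alpha(x,\sigma),
\]
where $W_\alpha$ collects the terms of the cluster $\alpha$.

\begin{proposition}\label{prop:main}
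We have
\[
b\le Ce^{2B}\,r\|W(\cdot,-T)\|_\infty\qquad\text{and}\qquad r\|W(\cdot,-T/2)\|_\infty\le CLb.
\]
\end{proposition}

\begin{proof}
We may assume $b>0$. Divide lengths by $r$ and times by $r^2$. This multiplies $W$ by $r$ and leaves the sizes and \eqref{eq:budget} unchanged. So we may take $r=1$, and then
\begin{equation}\label{eq:units}
\min\{\rho,\ \Delta/\sqrt{LB}\}=10,\qquad T\ge100L.
\end{equation}
Call the squared scales of $f$ and $f'$ the \emph{levels}. There are at most $2L$ of them, and an interval of length less than $100$ contains at most two.

Say that a point is \emph{remote} from a cluster if its distance to the anchor is at least $1/4$ for a singleton, or at least $2$ for a pair. Consider a family of clusters of size at most $b'$, anchored at one level $\tau$. Suppose that $(x,\sigma)$ is remote from each of them, and that $|x-t_\alpha|\ge D\ge0$ for each. A direct estimate, given in Appendix \ref{app:aux}, shows that
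\begin{equation}\label{eq:field}
\sum_\alpha|W_\alpha(x,\sigma)|\le Cb'\exp\Big(-\frac{D^2}{32(1+|\tau-\sigma|)}\Big).
\end{equation}
With $D=0$ and $\sigma=-T/2$, this proves the second assertion.

The first assertion takes five steps. They involve an absolute constant $A\ge201$, which is chosen in Step 5, after which $C_0$ is chosen. The constants $C$, $C_2$ and $\beta$ below depend on neither $A$ nor $C_0$.

\paragraph{Step 1: A weight on the time axis.}
Let $k(\tau,h)$ be the number of levels in $[\tau-h,\tau+h]$. Define
\[
n(\tau,h)=k(\tau,h)\Big(1+\frac{\sqrt{Bh}}\Delta\Big),\qquad\lambda(\tau)=\sup_{h\ge1}\frac{n(\tau,h)}h,\qquad\Phi(\tau)=4A\int_0^\tau\lambda.
\]
Let $k^*(\tau)=\sup_{h\ge1}k(\tau,h)/h$. Then $k^*\le3$, and the Hardy--Littlewood maximal inequality gives $|\{k^*>v\}|\le CL/v$. Since $k\le2L$, we get from \eqref{eq:units} that
\[
\lambda\le k^*+\sqrt{2LBk^*}/\Delta\le4.
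\]
Integrating the distribution functions of $k^*$ and $\sqrt{k^*}$ gives
\begin{align*}
\int_0^{100T}\lambda&\le\int_0^3\min\Big\{100T,\frac{CL}v\Big\}dv+\frac{\sqrt{2LB}}\Delta\int_0^\infty\min\Big\{100T,\frac{CL}{v^2}\Big\}dv\\
&\lesssim L\log(2+T/L)+L\sqrt{BT}/\Delta.
\end{align*}
By \eqref{eq:units}, $T/L\le100\,(T/(L\rho^2)+BT/\Delta^2)$. Hence
\[
\log(2+T/L)\lesssim\log(2+T/(L\rho^2))+\sqrt{BT}/\Delta.
\]
By \eqref{eq:budget}, the integral is therefore at most $CB/\sqrt{C_0}$. We choose $C_0$ so large in terms of $A$ that
\begin{equation}\label{eq:total}
\Phi(100T)\le B.
\end{equation}

\paragraph{Step 2: Choosing a cluster.}
For a level $\tau$, let $\tau^+$ be the largest level in $[\tau,\tau+10]$. Two levels that differ by at most $10$ have the same $\tau^+$. Choose a cluster $\alpha_0$ that maximizes $b_\alpha e^{\Phi(\tau_\alpha^+)}$. After a translation, and after multiplying all masses by a constant, we may assume that its anchor is $(0,\tau_0)$ and its size is $1$. Then
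\begin{equation}\label{eq:sizes}
b_\alpha\le\begin{cases}
e^B&\text{for all }\alpha,\\
1&\text{if }\tau_\alpha\ge\tau_0-10,\\
e^{\Phi(\tau_0+10)-\Phi(\tau_\alpha)}&\text{if }\tau_\alpha\ge\tau_0+10.
\end{cases}
\end{equation}
So it suffices to prove $\|W(\cdot,-T)\|_\infty\gtrsim e^{-B}$.

For $j\ge0$, put
\[
h_j=2^j,\qquad\nu_j=32h_j\sup_{h\ge32h_j}\frac{n(\tau_0,h)}h,\qquad N_j=\nu_0+\dots+\nu_j,
\]
and let $N_{-1}=0$. Since $n(\tau_0,\cdot)$ is nondecreasing and $\lambda\le4$, we have
\[
1\le n(\tau_0,32h_j)\le\nu_j\le\nu_{j+1}\le2\nu_j,\qquad\nu_0\le128.
\]
If $\tau-\tau_0\in[16h_j,32h_j]$ and $h\ge32h_j$, then $n(\tau,2h)\ge n(\tau_0,h)$. Thus $\lambda(\tau)\ge\nu_j/(64h_j)$ for such $\tau$. Integrating and summing, we obtain
\begin{equation}\label{eq:gain}
\Phi(\tau_0+32h_j)-\Phi(\tau_0+10)\ge AN_j.
\end{equation}
Let $J$ be the least index with $h_J>3T$. For $j<J$ we have $\tau_0+32h_j\le97T$, so \eqref{eq:total} and \eqref{eq:gain} give $AN_j\le B$.

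Finally, put $n_j=\lceil200\nu_j\rceil\le201\nu_j$ and $R_j=\sqrt{n_jh_j}$. Then $14\le R_0\le160$ and $R_j\le R_{j+1}\le2R_j$. For $j<J$ we also have $R_j\le\sqrt{Bh_j}$.

\paragraph{Step 3: Only $n_j$ sources matter at scale $h_j$.}
Fix $j<J$. Let $V_j$ be the sum of those $W_\alpha$ with $|\tau_\alpha-\tau_0|\le32h_j$ and $|t_\alpha|\le100\sqrt{Bh_j}$. The anchors at one level lie in a union of two $\Delta$-separated sets, and each cluster has at most two sources. So the number of sources in $V_j$ is at most
\[
4k(\tau_0,32h_j)\big(1+200\sqrt{Bh_j}/\Delta\big)\le200\,n(\tau_0,32h_j)\le n_j.
\]
We claim that
\begin{equation}\label{eq:trunc}
|W(x,\sigma)-V_j(x,\sigma)|\le C_2e^{-(A-1)N_j}\qquad\text{for }|x|\le R_j,\ |\sigma-\tau_0|\le10h_j.
\end{equation}
The omitted clusters are of three kinds, and $(x,\sigma)$ is remote from all of them.
\begin{itemize}
\item Clusters with $\tau_\alpha<\tau_0-32h_j$ have not been released at time $\sigma$, and contribute nothing.
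\item For clusters with $|\tau_\alpha-\tau_0|\le32h_j$ and $|t_\alpha|>100\sqrt{Bh_j}$, use \eqref{eq:field} with $b'=e^B$, $D=99\sqrt{Bh_j}$ and $1+|\tau-\sigma|\le43h_j$. They contribute at most $CLe^Be^{-7B}\le Ce^{-B}\le Ce^{-AN_j}$.
\item For $i\ge j$, the clusters with $\tau_\alpha-\tau_0\in(32h_i,64h_i]$ occupy at most $\nu_{i+1}\le2\nu_i$ levels. Their sizes are at most $e^{-AN_i}$, by \eqref{eq:sizes} and \eqref{eq:gain}. Since $\sum_i\nu_ie^{-N_i}\le\int_0^\infty e^{-u}du=1$, together they contribute at most
\begin{equation}\label{eq:old}
C\sum_{i\ge j}\nu_ie^{-AN_i}\le Ce^{-(A-1)N_j}.
\end{equation}
\end{itemize}
This proves \eqref{eq:trunc}.

\paragraph{Step 4: $W$ is large near the chosen cluster.}
Let $\ell=1$ if $\alpha_0$ is a pair, and $\ell=1/8$ if it is a singleton. Let $\Omega$ be the set of points whose distance from $(0,\tau_0)$ lies in $[2\ell,3\ell]$. The sources of a pair are at distance at least $9$ from all other sources, and two singletons are at distance more than $1$. Hence every point of $\Omega$ is remote from every cluster, and the only sources within $3\ell$ of $(0,\tau_0)$ are those of $\alpha_0$.

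On $\Omega$ we have $|\sigma-\tau_0|\le9$, so clusters with $\tau_\alpha<\tau_0-10$ contribute nothing there. Those with $\tau_\alpha-\tau_0\in[-10,32]$ occupy at most two levels and have size at most $1$. The rest are covered by \eqref{eq:old} with $j=0$. Therefore $|W|\le C$ on $\Omega$.

Let $\chi$ be a fixed smooth cutoff that equals $1$ within distance $2\ell$ of $(0,\tau_0)$ and vanishes beyond distance $3\ell$. Let $Q$ be one of the polynomials $1$, $x$ and $x^2+\sigma-\tau_0$. Each is annihilated by $\partial_\sigma-\frac12\partial_x^2$. Since $H$ is the fundamental solution, for a pair we obtain
\[
cQ(t,\tau)-c'Q(0,\tau_0)=\iint_\Omega W\cdot\big(\partial_\sigma-\tfrac12\partial_x^2\big)(\chi Q)\,dx\,d\sigma.
\]
The left side equals $c-c'$, $ct$ and $c(t^2+\tau-\tau_0)$ respectively. As $|t|\le1$, this gives $1=b_{\alpha_0}\le C\iint_\Omega|W|$. For a singleton, $Q=1$ gives the same inequality.

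Multiplying all masses by $\iota$ if necessary, we may assume that $\iint_\Omega|\re W|\gtrsim1$. Since $|W|\le C$ on $\Omega$, it follows that $|\re W|\gtrsim1$ on a subset of $\Omega$ of area $\gtrsim1$. By Fubini's theorem, there are an absolute constant $\beta\in(0,1/2]$ and a time $\sigma_0$ with $|\sigma_0-\tau_0|\le9$ such that $|\re W(\cdot,\sigma_0)|\ge\beta$ on a subset of $[-R_0,R_0]$ of measure at least $\beta R_0$.

\paragraph{Step 5: Passing from each scale to the next.}
Let $C_1$ be the constant of Lemma \ref{lem:step} for this $\beta$, and put
\[
A_1=201C_1+2,\qquad\vartheta_j=\beta e^{-A_1N_{j-1}},\qquad\sigma_j=\sigma_0-h_j+1.
\]
Choose $A\ge\max\{201,\ A_1+1+|\log(C_2/\beta)|\}$. Since $N_j\ge1$, the right side of \eqref{eq:trunc} is then at most $\vartheta_{j+1}$, and $\vartheta_{j+1}\le\vartheta_j/2$.

We show by induction that, for $0\le j\le J$,
\[
|\re W(\cdot,\sigma_j)|\ge\vartheta_j\quad\text{on a subset of }[-R_j,R_j]\text{ of measure at least }\beta R_j.
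\]
The case $j=0$ is Step 4. Assume the statement for some $j<J$. Both $\sigma_j$ and $\sigma_{j+1}=\sigma_j-h_j$ lie within $10h_j$ of $\tau_0$. By \eqref{eq:trunc}, $|\re V_j(\cdot,\sigma_j)|\ge\vartheta_j/2$ on the given set. Lemma \ref{lem:step}, with $n=n_j$ and $h=h_j$, now gives
\[
|\re V_j(\cdot,\sigma_{j+1})|\ge\tfrac12e^{-201C_1\nu_j}\vartheta_j=\tfrac12e^{2\nu_j}\vartheta_{j+1}\ge2\vartheta_{j+1}
\]
on a subset of $[-R_j,R_j]$ of measure at least $R_j\ge\beta R_{j+1}$. A second use of \eqref{eq:trunc} completes the induction.

Finally, $\sigma_J\le T+10-3T\le-T$. No source is released at a negative time, so $W(\cdot,\sigma_J)$ arises from $W(\cdot,-T)$ by heat flow alone. Therefore
\[
\|W(\cdot,-T)\|_\infty\ge\|W(\cdot,\sigma_J)\|_\infty\ge\vartheta_J\ge\beta e^{-B}.\qedhere
\]
\end{proof}

\subsection{Finitely many frequencies}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
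Assume $M\ge4\sqrt{C_0}\,L/\Delta$. Take $B=C_3\cB$, with $C_3$ a large absolute constant, and $T=\mu^2+4B/M^2$. We first check \eqref{eq:budget}. Since $\Theta\ge3$, we have $L\le\cB$. Moreover,
\[
\frac{L^2T}{\Delta^2}\le\Big(\frac{L\mu}\Delta\Big)^2+\frac B{4C_0},\qquad
L\log\Big(2+\frac T{L\rho^2}\Big)\le L\log\frac{4B\Theta}L\le L\log\Theta+2\sqrt{BL}.
\]
The right side of \eqref{eq:budget} is thus at most $C_0(\cB+2\sqrt{B\cB})+B/4$. This is at most $B$ when $C_3$ is large.

By Poisson summation, for $h>0$,
\[
W(x,-h)=\sum_{s\in\Z}e^{-2\pi^2hs^2}\big(f(s)-f'(s)\big)e^{-\iota2\pi sx}.
\]
Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Split the series for $h=T$ using the factors $\psi(s/M)$ and $1-\psi(s/M)$.

The first part is at most $\eta\sum_se^{-2\pi^2Ts^2}\le\eta(1+T^{-1/2})\le2\eta/r$. The second part is $W(\cdot,-T/2)$ convolved with a kernel whose Fourier transform is $\xi\mapsto g(\xi/M)$, where $g(\xi)=(1-\psi(\xi))e^{-\pi^2TM^2\xi^2}$. The $L^1$ norm of this kernel is
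\[
\lesssim\|g\|_2+\|g'\|_2\lesssim e^{-TM^2}\le e^{-4B}.
\]
The two assertions of Proposition \ref{prop:main} now give
\[
b\le Ce^{2B}\big(\eta+Le^{-4B}b\big).
\]
For large $C_3$ we have $CLe^{-2B}\le1/2$. Hence $b\le2Ce^{2B}\eta$. Since $r\le\rho$ and $\cB\ge1$, the theorem follows.
\end{proof}

\subsection{A matching lower bound}
\begin{theorem}\label{thm:lower}
Fix $L,\Delta,\mu,\rho$ and $1\le M\le\infty$. For all sufficiently small $\eta$, there are $f,f'\in\cS$ with the same scales, the same numbers of sources and unit masses, such that $|f(s)-f'(s)|\le\eta$ for all integers $|s|\le M$, while the location sets of some group are at matching distance at least $C^{-1}\rho\,e^{\cB/C}\eta$.
\end{theorem}

The two signals can produce the same data. Any estimator therefore errs by at least half this distance on one of them.

\begin{proof}
Take $\mu_l^2=\mu^2-(L-l)\rho^2$ and $k=\lfloor L/2\rfloor$. The last $k+1$ groups have squared scales in $[\mu^2/2,\mu^2]$. We obtain $f'$ from $f$ by moving the sources $(t_i,\tau_i)$ of these groups to $t_i+\epsilon\xi_i$, where the $\xi_i$ are real and $\max|\xi_i|\ge1$. The other groups are left unchanged. Uniformly in real $s$,
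\[
f'(s)-f(s)=\iota2\pi\epsilon sF(s)+O(\epsilon^2),\qquad F(s)=\sum_i\xi_ie^{-2\pi^2\tau_is^2+\iota2\pi st_i}.
\]
For small $\epsilon$, the matching distance in some group is at least $\epsilon$. It therefore suffices to find $2\Delta$-separated groups and numbers $\xi_i$ for which
\[
D:=\sup_{s\in\Z,\,|s|\le M}2\pi\rho|sF(s)|\le Ce^{-\cB/C}.
\]
We give one construction for each term of $\cB$, and use the one whose term is larger.

\paragraph{The term $L\log\Theta$.}
Place one source at $0$ in every group. Take $\xi_i=(-1)^i\binom ki$ in group $L-k+i$, for $0\le i\le k$. Put $v=2\pi^2\rho^2s^2$ and $q=\mu^2/(L\rho^2)\ge1$. Then $F(s)=e^{-2\pi^2(\mu^2-k\rho^2)s^2}(1-e^{-v})^k$, so
\[
2\pi\rho|sF(s)|\le\sqrt2\,v^{k+1/2}e^{-qLv/2}.
\]
We may either maximize over all $v\ge0$ or use $v\le2\pi^2\rho^2M^2$. Since $L/2\le k+1/2\le L$, this gives
\[
D\le\sqrt2\,Y^{-L/2},\qquad Y=\max\Big\{\frac{eq}2,\ \frac1{2\pi^2\rho^2M^2}\Big\}.
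\]
As $Y\ge e/2$ and $Y\asymp\Theta$, we have $\log Y\asymp\log\Theta$.

\paragraph{The term $(L\mu/\Delta)^2$.}
Put $X=L\mu/\Delta$. Since this term is the larger one, $X^2\ge L$. In each group place sources at $2\Delta j$ for $0\le j<K$, where
\[
K=\min\big\{\lfloor1/(2\Delta)\rfloor,\ \lceil X^2/L\rceil\big\}.
\]
There are $n=K(k+1)\le2X^2$ unknowns $\xi_i$, which we normalize by $\max|\xi_i|=1$. Let $s_*=L/(500\Delta)$.

If $K=\lfloor1/(2\Delta)\rfloor$, then $n\ge L/(8\Delta)>2s_*$. We choose the $\xi_i$ so that $F(s)=0$ for all integers $1\le s\le s_*$. This imposes at most $2s_*$ real linear conditions. Since $F(-s)=\overline{F(s)}$, we get $sF(s)=0$ for all integers $|s|\le s_*$.

Otherwise $n\ge X^2/2$. We choose the $\xi_i$ so that $F$ vanishes to order $n-1$ at $0$. These are $n-1$ real conditions, because $F$ is real on the imaginary axis. On the complex circle $|s|=es_*$ we have
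\[
|F(s)|\le n\exp\big(2\pi^2e^2\mu^2s_*^2+4\pi es_*K\Delta\big)\le ne^{X^2/4}.
\]
By the Schwarz lemma, $|F(s)|\le ne^{X^2/4-(n-1)}\le ne^{1-X^2/4}$ for $|s|\le s_*$.

In both cases $|F(s)|\le ne^{-\pi^2\mu^2s^2}$ for all real $s$, and we use this for $|s|\ge s_*$. Since $\rho\le\mu$ and $\mu s_*=X/500$, we conclude that $D\le Ce^{-X^2/C}$.
\end{proof}

\subsection{Attaining the bound in polynomial time}
Theorem \ref{thm:noisy} gives a rough estimate, which we improve by one linearized fit, as in the classical one-step estimators of statistics. Let $f\in\cS$ satisfy the assumptions of that theorem with $\Delta_l=\Delta$. Let $t^0_{l,j}$ be the estimated locations, and put $\delta=\max_l\delta_l$. For complex arrays $\gamma,\zeta$, define
\[
F_{\gamma,\zeta}(s)=\sum_{l,j}e^{-a_ls^2}(\gamma_{l,j}+\iota2\pi s\zeta_{l,j})e^{\iota2\pi st^0_{l,j}}.
\]
We find $\gamma,\zeta$ with $\max_{|s|\le M}|\widetilde f(s)-F_{\gamma,\zeta}(s)|\le3\eta$, which is a second order cone program. We then return $\est c_{l,j}=\gamma_{l,j}$ and $\est t_{l,j}=t^0_{l,j}+\re(\zeta_{l,j}/\gamma_{l,j})$.

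\begin{theorem}\label{thm:onestep}
Let $CL/\Delta\le M<\infty$, and let $\kappa\le e^{C\cB}$ be the constant of Theorem \ref{thm:upper} for separation $\Delta/2$. Suppose that
\begin{equation}\label{eq:small}
\delta\le\min\{\rho,\Delta/4\},\qquad2\pi^2M^2LP\delta^2\le\eta,\qquad10\kappa\eta\le\min_{l,j}|c_{l,j}|.
\end{equation}
Then the program is strictly feasible, and its output satisfies
\[
|\est c_{l,j}-c_{l,j}|\le5\kappa\eta,\qquad|c_{l,j}|\,d_w(\est t_{l,j},t_{l,j})\le10\rho\kappa\eta.
\]
\end{theorem}

Since $\delta$ is proportional to $\eta$, condition \eqref{eq:small} holds for all sufficiently small $\eta>0$. For $M\asymp L/\Delta+1/\rho$, the whole procedure takes time polynomial in $L$, $1/\Delta$, $1/\rho$, $\mu$, $\log\urel$ and $\log(P/\eta)$. For this $M$, the exponent $\cB$ is comparable to its value at $M=\infty$. So by Theorem \ref{thm:lower}, no choice of integer frequencies gives an exponent of smaller order.

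\begin{proof}
The locations $t^0_{l,j}$ are $\Delta/2$-separated within each group. Apply Theorem \ref{thm:upper} to the signal with masses $\zeta_{l,j}/h$ at $t^0_{l,j}+h$ and the signal with masses $\zeta_{l,j}/h-\gamma_{l,j}$ at $t^0_{l,j}$. For $0<h\le r$, corresponding sources are partners. Letting $h\to0$ gives, for all $\gamma,\zeta$,
\begin{equation}\label{eq:linear}
\max_{l,j}\big(|\gamma_{l,j}|+|\zeta_{l,j}|/\rho\big)\le\kappa\max_{|s|\le M}|F_{\gamma,\zeta}(s)|.
\end{equation}
We now drop the indices, and write $t=t^0+\xi$ modulo $1$ with $|\xi|\le\delta$. By Taylor's theorem, $|f(s)-F_{c,c\xi}(s)|\le2\pi^2M^2\delta^2LP\le\eta$ for $|s|\le M$. Thus $(c,c\xi)$ has residual at most $2\eta$. By \eqref{eq:linear}, every feasible point satisfies
\[
|\gamma-c|+|\zeta-c\xi|/\rho\le5\kappa\eta.
\]
Hence $|\gamma|\ge|c|/2$, and
\[
\Big|\frac\zeta\gamma-\xi\Big|\le\frac{|\zeta-c\xi|+\rho|\gamma-c|}{|\gamma|}\le\frac{10\rho\kappa\eta}{|c|}.\qedhere
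\]
\end{proof}

\section{Discussion and Concluding remarks}
\subsection{Related work on unmixing kernels}
The closest work is \cite{CT}, to which the model, tail sampling and deflation are due. Theorems \ref{thm:exact} and \ref{thm:noisy} strengthen its noiseless and noisy guarantees. Theorem \ref{thm:upper} also settles the stability of recovery with unknown scales, a setting that \cite{CT} proposes for future work.

Li and Chi \cite{LC} separate spike trains by atomic norm minimization, under a random model for the point spread functions that does not cover dilates of a Gaussian. Michelena, Ferreira Da Costa and Picheral \cite{MFP1,MFP2} study the local geometry of least squares for kernels of unknown shape. In \cite{MFP1} the locations are known, and are separated across groups as well as within them.

Counting sign changes under heat flow is a classical tool \cite{Karlin,HG}. Kalai, Moitra and Valiant \cite{KMV} and Moitra and Valiant \cite{MV} used it to show that moments identify a Gaussian mixture robustly. The bound in \cite{MV} has the form $\epsilon^{O(N)}$, where $N$ is the total number of components, here $KL$. That paper also shows that an exponential loss in $N$ can occur.

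Nguyen, Le, Rinaldo and Ho \cite{NLRH} prove inverse inequalities for location-scale Gaussian mixtures with a fixed number of components. They also use the heat equation and a parabolic distance. When the number of components is known, their bounds are linear in the distance between the densities and have sharp powers of the separation, including versions for clusters. So for a fixed number of positive components, Lipschitz stability with a polynomial loss in the separation is already known, with more precise exponents than ours. What is new in Theorem \ref{thm:upper} is its uniformity in the number of spikes, and the optimal joint order in $L$, $\mu/\Delta$, $\rho$ and $M$, for complex masses and band-limited data.

\subsection{Future directions}
We determine the noise amplification only up to an absolute constant in the exponent, and in the worst case over $\cS$. Smaller constants may hold when $K$ is small, or for particular sequences of scales.

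A computational question also remains. Theorem \ref{thm:upper} holds at every noise level and for unknown scales, but fitting a member of $\cS$ to the data is a nonconvex problem. Our polynomial time procedure needs the scales and condition \eqref{eq:small}, which is restrictive when two scales are very close. We do not know an efficient algorithm that works under the last inequality of \eqref{eq:small} alone.

\appendix
\section{Proof of Lemma \ref{lem:prony}}\label{app:prony}
Let $(\sh g)(s)=g(s+1)$, and write $\|g\|_R=\max_{|s|\le R}|g(s)|$ for integers $R\ge1$.

\paragraph{Step 1: A bound for recurrences.}
Let $Q(z)=\prod_{i=1}^d(z-z_i)$, where $|\log|z_i||\le1/R$ for all $i$. We claim that every sequence $g$ satisfies
\begin{equation}\label{eq:rec}
\|g\|_R\le(11R)^d\Big(\max_{0\le s<d}|g(s)|+\|Q(\sh)g\|_R\Big).
\end{equation}
Put $g_k=\prod_{i\le k}(\sh-z_i)g$. For $k<d$ we have $|g_k(0)|\le4^k\max_{0\le s<d}|g(s)|$. Solving $g_k(s+1)=z_{k+1}g_k(s)+g_{k+1}(s)$ forwards and backwards from $0$ gives
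\[
\|g_k\|_R\le e|g_k(0)|+eR\|g_{k+1}\|_R.
\]
Iterating this inequality proves \eqref{eq:rec}.

\paragraph{Step 2: The extrapolator.}
Given $v$, find a monic polynomial $Q$ of degree at most $K$ with $Q(\sh)v(s)=0$ for $0\le s<K$. One exists, since these are $K$ homogeneous equations in $K+1$ coefficients. Write $Q=Q_1Q_2$ with monic factors, where $Q_1$ collects the roots with $|\log|z_i||\le1/S$. Let $\est p$ be the solution of $Q_1(\sh)\est p=0$ that agrees with $v$ for $0\le s<\deg Q_1$. If $Q_1=1$, this means $\est p=0$.

\paragraph{Step 3: The error.}
Let $p$ be in the class, and put $\epsilon=\max_{0\le s<2K}|v(s)-p(s)|$. Let $\Pi=\prod_i(1+|z_i|)$, taken over all roots of $Q$. The sequence $g=Q(\sh)p$ is bounded by $\Pi\epsilon$ for $0\le s<K$. It is also annihilated by a monic polynomial in $\sh$ of degree $K$ whose roots lie on the unit circle. So \eqref{eq:rec} gives
\[
|g(s)|\le\Pi\epsilon\,(11(1+|s|))^K\qquad\text{for all }s\in\Z.
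\]
On the annulus $|\log|z||\le1/(2S)$, each root $z_i$ of $Q_2$ satisfies $|z-z_i|\ge(1+|z_i|)/(CS)$. Each root of $Q_1$ has $1+|z_i|\le4$. By Cauchy's estimates, the Laurent expansion $1/Q_2(z)=\sum_kb_kz^k$ on this annulus satisfies $\Pi|b_k|\le(CS)^Ke^{-|k|/2S}$.

Checking on each exponential in $p$ shows that $Q_1(\sh)p(s)=\sum_kb_kg(s+k)$. Since $S\ge2K$, we obtain
\[
\|Q_1(\sh)p\|_S\le(CS)^K\epsilon\sum_ke^{-|k|/2S}\big(11(1+S+|k|)\big)^K\le S^{CK}\epsilon.
\]
Applying \eqref{eq:rec} to $p-\est p$, with the polynomial $Q_1$ and $R=S$, gives $\|p-\est p\|_S\le S^{CK}\epsilon$. \qed

\section{Auxiliary results}\label{app:aux}
\subsection{Proof of Lemma \ref{lem:interp}}
For real $y_0,\dots,y_{2m-1}$, let $G(t)=\sum_ky_kH_1(x_k-t)$ and $I=\int_E|G|$. We show that
\begin{equation}\label{eq:remez}
\sum_k|y_k|\le(C/\beta)^{Cn}I.
\end{equation}
Then $G\mapsto\sum_ky_k\epsilon_k$ is a linear functional of norm at most $(C/\beta)^{Cn}$ on a subspace of $L^1(E)$. By the Hahn--Banach theorem it is represented by some $z\in L^\infty(E)$ with the same bound, and this is the required function.

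The proof of \eqref{eq:remez} is the usual interpolation argument for inequalities of Remez type. Write
\[
G(t)=(2\pi)^{-1/2}e^{x_0t-t^2/2}Q(e^{dt}),\qquad Q(\zeta)=\sum_ky_ke^{-x_k^2/2}\zeta^k.
\]
We have $|x_0t-t^2/2|\le3n/2$ for $|t|\le R$. Also $x_k^2\le n$ and $dR=n/m\in[\frac14,\frac12]$.

By Markov's inequality, $|G|\le2I/(\beta R)$ on a subset of $E$ of measure at least $\beta R/2$. The image of this subset under $t\mapsto e^{dt}$ lies in $[0,2]$ and has measure at least $\beta/16$. On the image, $|Q|\le Ce^{3n/2}I/\beta$. The image contains $2m$ points $\zeta_0<\dots<\zeta_N$, where $N=2m-1$, with gaps at least $\varepsilon=\beta/(64m)$.

By Lagrange interpolation at these points, the moduli of the coefficients of $Q$ sum to at most
\[
\max_k|Q(\zeta_k)|\sum_{k=0}^N\frac{3^N}{\varepsilon^Nk!\,(N-k)!}=\frac{(6/\varepsilon)^N}{N!}\max_k|Q(\zeta_k)|\le(C/\beta)^N\max_k|Q(\zeta_k)|.
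\]
This proves \eqref{eq:remez}. \qed

\subsection{Proof of the estimate \eqref{eq:field}}
If $\max\{|x|,|h|^{1/2}\}\ge1/4$, then
\begin{equation}\label{eq:kernel}
\big(|H|+|\partial_xH|+|\partial_hH|\big)(x,h)\le C(1+|h|)^{-1/2}\exp\Big(-\frac{x^2}{4(1+|h|)}\Big).
\end{equation}
Indeed, the left side vanishes for $h\le0$, and is at most $Ch^{-1/2}e^{-x^2/4h}$ for $h\ge1/16$. For $0<h<1/16$ we have $|x|\ge1/4$, and it is at most $Ch^{-3/2}e^{-x^2/3h}\le Ce^{-x^2/4}$.

Recall that $r=1$. For a pair, write
\[
W_\alpha(x,\sigma)=(c-c')H(x-t',\tau'-\sigma)+c\big[H(x-t,\tau-\sigma)-H(x-t',\tau'-\sigma)\big].
\]
Along the segment joining the two sources, each coordinate changes by at most $1$. A remote point is thus at distance at least $1$ from the segment. Put $a=1+|\tau_\alpha-\sigma|$. The mean value theorem and \eqref{eq:kernel} give
\[
|W_\alpha(x,\sigma)|\le Cb_\alpha a^{-1/2}e^{-(x-t_\alpha)^2/16a}.
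\]
For a singleton the same bound is immediate from \eqref{eq:kernel}. The anchors at one level lie in a union of two $1$-separated sets, and $a\ge1$. Hence $\sum_\alpha a^{-1/2}e^{-(x-t_\alpha)^2/32a}\le C$, and \eqref{eq:field} follows. \qed

\end{document}
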